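# An exact integrability criterion for the two-family-parameter hierarchy: Lax pairs and conservation laws of mixed-local-nonlocal nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the integrability of the vector nonlinear Schrödinger equations whose potential is a finite sum of interactions between the field and its reflected, rotated or conjugated copies. This class contains Yan's two-family-parameter $\mathcal Q^{(n)}$ system for all unimodular parameters. Either the equation is a consistent AKNS reduction with a single interaction, or every analytic Lax pair, of any matrix size and differential order, is locally gauge equivalent to an abelian pair built from at most one conserved density and its images. In particular, $\mathcal Q^{(n)}$ is integrable exactly when its parameter pairs are all $(1,1)$ or all $(-1,1)$. The mixed-local-nonlocal members that were stated to be integrable have only one conservation law, the difference of the local and nonlocal powers. We also answer Yan's open problem: the single mixed-local-nonlocal equation is not Lax integrable for any parameters.

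## I. Introduction

The discovery that parity-time ($\mathcal{PT}$) symmetric Hamiltonians can have real spectra [1] prompted a search for wave equations with $\mathcal{PT}$-symmetric self-induced potentials. Ablowitz and Musslimani [2] showed that the nonlinear Schrödinger (NLS) equation stays integrable when $|q|^2$ is replaced by $q(x,t)q^*(-x,t)$, $q(x,t)q(x,-t)$ or $q(x,t)q(-x,-t)$. Yan combined local and nonlocal vector equations in a two-parameter model [3], and then gave each component its own parameters [4]. The result is the $\mathcal Q^{(n)}$ system

$$
iq_{j,t}=-q_{j,xx}+2q_j\sum_{k=1}^n\sigma_k\,q_k(x,t)\,q_k^*(\epsilon_{x_k}x,\epsilon_{t_k}t),\qquad \sigma_k=\pm1,\quad j=1,\dots,n. \tag{1}
$$

The main statement of [4] is that (1) has a Lax pair and infinitely many conservation laws whenever every pair $(\epsilon_{x_k},\epsilon_{t_k})$ is $(\pm1,1)$, mixed signs included. The other unimodular parameters were left undecided. That paper ends by asking whether the single equation

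$$
iq_t=-q_{xx}+\sigma_1|q|^2q+\sigma_2q^2q^*(\epsilon_xx,\epsilon_tt),\qquad |\epsilon_x|=|\epsilon_t|=1, \tag{2}
$$

is Lax integrable.

Later, Yang [5] and Lou [6] found other integrable equations with both local and nonlocal terms, such as the one with potential $|q(x,t)|^2+|q(-x,t)|^2$. The consistency of scalar nonlocal reductions was examined in [7], but an inconsistent reduction excludes only one particular Lax pair. For local coupled equations, obstructions to integrability go back to Zakharov and Schulman [8]. Recently Masaki [9] classified the two-component cubic systems with real coefficients that have a fourth conserved quantity of a prescribed form. His class contains (2) for real coefficients and $(\epsilon_x,\epsilon_t)=(-1,1)$. In that case his criteria give the conserved mass found below and exclude a momentum, an energy and a fourth quantity of that form. As far as we know, arbitrary Lax pairs and conservation laws have not been determined for the mixed equations (1) and (2).

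In this paper we give a necessary and sufficient integrability criterion for a hierarchy containing (1) and (2). Whenever the criterion fails, we find all Lax pairs and all conservation laws. This shows that the statement of [4] is false for mixed signs, settles the undecided parameters, and answers the question about (2).

We use the Wahlquist–Estabrook method [10] and the characteristic matrices of Marvan and Sakovich [11]. Lowering the order of a Lax pair by gauge transformations is in the spirit of Igonin and Manno [12]. The study of leading coefficients comes from the symmetry approach [13], and the cubic relation in Lemma 2 is familiar from [14].

## II. A unified local-nonlocal hierarchy and its three classes

For $\epsilon=(\epsilon_x,\epsilon_t)$ with $|\epsilon_x|=|\epsilon_t|=1$, set

$$
(\mathcal R_\epsilon f)(x,t)=f(\epsilon_xx,\epsilon_tt),\qquad 
(\mathcal C_\epsilon f)(x,t)=\overline{f(\epsilon_x\bar x,\epsilon_t\bar t)} .
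$$

For real $x,t$ we have $\mathcal C_\epsilon q=q^*(\epsilon_xx,\epsilon_tt)$. Nonreal parameters refer to functions holomorphic in a bidisc centred at the origin. These operators form a group $G$, in which every $\mathcal C_\epsilon$ is an involution. We write $\mathcal C=\mathcal C_{(1,1)}$ and $\mathcal P=\mathcal R_{(-1,1)}$.

Let $\mathbf Q=(q_1,\dots,q_n)^T$, and let $\mathcal S\subset G$ be finite and nonempty. We study

$$
i\mathbf Q_t=-\mathbf Q_{xx}+W\mathbf Q,\qquad W=\sum_{s\in\mathcal S}W^s,\qquad W^s=(s\mathbf Q)^TM_s\mathbf Q\not\equiv0, \tag{3}
$$

where the $M_s$ are arbitrary complex matrices.

Put $\tau=it$, so that $\mathbf Q_\tau=\mathbf Q_{xx}-W\mathbf Q$. Each $g\in G$ satisfies $\partial_x^2g=\alpha_g\,g\partial_x^2$ and $\partial_\tau g=\beta_g\,g\partial_\tau$. Here $(\alpha_g,\beta_g)$ equals $(\epsilon_x^2,\epsilon_t)$ for $\mathcal R_\epsilon$ and $(\bar\epsilon_x^2,-\bar\epsilon_t)$ for $\mathcal C_\epsilon$. Hence the fields $u_g=g\mathbf Q$ obey the local system

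$$
u_{g,\tau}=d_g\,u_{g,xx}-W_gu_g,\qquad d_g=\beta_g/\alpha_g,\qquad W_g=\sum_hB^{gh}, \tag{4}
$$

where $B^{g,gs}=\beta_g\,gW^s$ for $s\in\mathcal S$, and $B^{gh}=0$ for $h\notin g\mathcal S$. Thus $B^{gh}$ is a bilinear form in $u_g$ and $u_h$, and it is nonzero exactly when $h\in g\mathcal S$. Composition of operators gives

$$
d_{gh}=d_g\,g(d_h),\qquad B^{gh,gk}=\beta_g\,gB^{hk}. \tag{5}
$$

We label the components of $u_g$ by $a=(g,j)$ and write (4) as

$$
u_{a,\tau}=d_au_{a,xx}+F_a,\qquad d_a=d_g,\quad F_a=-W_gu_a .
$$

**Lax pairs.** Let $u_{a,l}=\partial_x^lu_a$, $\partial_{a,l}=\partial/\partial u_{a,l}$ and $\partial_a=\partial_{a,0}$. As usual for nonlocal equations, the $u_{a,l}$ are treated as independent variables. By a *function* we mean a holomorphic function of $x,\tau$ and finitely many $u_{a,l}$ on a polydisc. Its *order* is the largest $l$ that occurs, or zero if none occurs. The total derivatives $D_x,D_\tau$ are computed from (4).

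A *Lax pair* is a pair of $N\times N$ matrix functions with

$$
D_\tau U-D_xV+[U,V]=0. \tag{6}
$$

It may depend on a spectral parameter, whose value we fix arbitrarily. A gauge transformation by an invertible matrix function $\Gamma$ is

$$
U\mapsto\Gamma^{-1}(U\Gamma-D_x\Gamma),\qquad V\mapsto\Gamma^{-1}(V\Gamma-D_\tau\Gamma).
$$

For $N=1$, Lax pairs are conservation laws, and gauge transformations add trivial ones. All statements are local, so we may pass to a smaller polydisc.

**The three classes.** Call $\{g,h\}$ *matched* if

$$
d_g+d_h=0,\qquad B^{gh}=-B^{hg}\ne0 .
$$

Call $s\in\mathcal S$ matched if $\{1,s\}$ is matched. By (5), this is equivalent to $\{g,gs\}$ being matched for any one $g$. Substituting the values of $\alpha_s,\beta_s$ gives the explicit conditions

$$
\begin{aligned}
s=\mathcal C_\epsilon:&\quad \epsilon_t=\epsilon_x^2\ \text{ and }\ \epsilon_xM_s\text{ is Hermitian};\\
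s=\mathcal R_\epsilon:&\quad \epsilon_t=-\epsilon_x^2,\quad s^{-1}\in\mathcal S\ \text{ and }\ M_s=\epsilon_x^2M_{s^{-1}}^T .
\end{aligned}\tag{7}
$$

We divide the systems (3) as follows.

- **Class A:** $\mathcal S$ consists of one matched element.
- **Class B:** $\mathcal S$ consists of two matched elements, and they generate a finite group $H$.
- **Class C:** all other systems.

In class B we have $\mathcal S^{-1}=\mathcal S$. Joining each $g$ to the two elements of $g\mathcal S$ turns every coset $\gamma=gH$ into a cycle $g_0,g_1,\dots,g_{|H|}=g_0$. Fix an orientation of each cycle and define

$$
\rho_\gamma=\sum_{i=0}^{|H|-1}B^{g_ig_{i+1}},\qquad J_\gamma=\sum_ad_au_{a,1}\,\partial_a\rho_\gamma . \tag{8}
$$

By (5), every $\rho_\gamma$ is a constant multiple of an image of $\rho_H$ under $G$.

**Theorem.** *A system of class A has the AKNS Lax pair and infinitely many independent conservation laws. For a system of class B, every Lax pair is locally gauge equivalent to a finite sum*

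$$
U=\sum_\gamma\rho_\gamma K_\gamma,\qquad V=\sum_\gamma J_\gamma K_\gamma,\qquad [K_\gamma,K_{\gamma'}]=0, \tag{9}
$$

*with constant matrices $K_\gamma$. For a system of class C, every Lax pair is locally gauge equivalent to $U=V=0$.*

*In particular, modulo trivial laws, class B has exactly one conservation law up to images under $G$ and linear combinations, and class C has none.*

In class C we read (9) as an empty sum.

**Remark 1.** The compatibility condition of (9) only restates the conservation of the $\rho_\gamma$, and a spectral parameter can enter only through the constants $K_\gamma$. Such pairs are fake Lax pairs [11,15]. Thus class A is exactly the integrable class.

## III. Lax pair and conservation laws

**Class A.** This part is classical [16]. Put $\mathbf R=\frac12(s\mathbf Q)^TM_s$, so that $W=2\mathbf{RQ}$. Since $d_s=-1$ and $W_s=-W$, system (4) gives

$$
\mathbf Q_\tau=\mathbf Q_{xx}-2\mathbf{QRQ},\qquad \mathbf R_\tau=-\mathbf R_{xx}+2\mathbf{RQR}. \tag{10}
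$$

This is (6) for the AKNS pair

$$
U=\lambda\Sigma_3+\Phi,\quad V=2\lambda U+\Sigma_3(\Phi_x-\Phi^2),\qquad
\Sigma_3=\begin{pmatrix}I_n&0\\0&-1\end{pmatrix},\quad \Phi=\begin{pmatrix}0&\mathbf Q\\ \mathbf R&0\end{pmatrix}.
$$

The expansion of the associated Riccati equation yields the conserved densities $\mathbf R\omega_l$, where

$$
\omega_0=-\mathbf Q,\qquad \omega_{l+1}=D_x\omega_l+\sum_{i+j=l-1}(\mathbf R\omega_i)\omega_j .
$$

Their quadratic parts $-\mathbf R\,\partial_x^l\mathbf Q$ have nonzero variational derivatives of distinct orders, so they are independent. For $s=\mathcal C_\epsilon$ with nonreal $\epsilon$, the equation is the local one after a complex change of variables, as in [17].

**Class B.** Write $B_i=B^{g_ig_{i+1}}$. The matching condition gives $W_{g_i}=B_i-B_{i-1}$. Also $\partial_a\partial_b\rho_\gamma=0$ unless $d_a+d_b=0$, so the terms quadratic in first derivatives cancel in $D_xJ_\gamma$. Therefore

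$$
D_\tau\rho_\gamma-D_xJ_\gamma=-\sum_i(W_{g_i}+W_{g_{i+1}})B_i=-\sum_i(B_{i+1}-B_{i-1})B_i=0 .
$$

The laws are nontrivial and independent, because the $\rho_\gamma$ are nonzero quadratic forms in disjoint sets of variables.

**Remark 2.** Reference [4] substitutes $r_k=\sigma_kq_k^*(\epsilon_{x_k}x,t)$ into (10). By (1), however, $r_k$ evolves with the potential $W^*(\epsilon_{x_k}x,t)$, whereas (10) requires $W(x,t)$. For mixed signs this imposes the extra constraint that $W$ be real and even.

The failure can be checked directly. Take $n=2$, $w_1=\sigma_1q_1q_1^*(-x,t)$ and $w_2=\sigma_2|q_2|^2$. For smooth decaying solutions, (1) gives

$$
\frac{d}{dt}\int w_1\,dx=\frac{d}{dt}\int w_2\,dx=4\int w_2\,\mathrm{Im}\,w_1\,dx .
$$

For the data $q_1=(1+ix)e^{-x^2}$ and $q_2=(1+x)e^{-x^2}$, the right side equals $\sigma_1\sigma_2\sqrt\pi$. So the first density $w_1+w_2$ of [4] is not conserved, while $w_2-w_1$ is.

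## IV. Algebraic constraints from the self-induced potentials

In Sections IV and V the system is **not** of class A. A monomial has *type* $(g_1,\dots,g_p)$ if its factors are components of $u_{g_1},\dots,u_{g_p}$, in any order. Every family of coefficients below has finitely many nonzero members.

**Lemma 1.** *Let $Z=\frac12\sum Z_{ab}u_au_b$, where $Z_{ab}=Z_{ba}$ vanishes unless $d_a+d_b=0$. If $\sum_aF_a\partial_aZ=0$, then $Z$ is a linear combination of the $\rho_\gamma$. In class C, $Z=0$.*

*Proof.* Let $Z^{gk}=Z^{kg}$ be the part of $Z$ of type $(g,k)$, so that $Z^{gg}=0$. The hypothesis reads $\sum_{g,h,k}B^{gh}Z^{gk}=0$. If $1\in\mathcal S$, its part of type $(g,g,g,k)$ is $B^{gg}Z^{gk}=0$, and so $Z=0$.

Let $1\notin\mathcal S$. For distinct $g,h,k$, the types $(g,g,h,k)$ and $(g,g,k,k)$ give

$$
B^{gh}Z^{gk}+B^{gk}Z^{gh}=0,\qquad (B^{gk}+B^{kg})Z^{gk}=0. \tag{11}
$$

Suppose $Z^{gk}\neq0$. Then $B^{gk}\ne0$, since otherwise any $h\in g\mathcal S$ would violate the first relation. By the second relation, $\{g,k\}$ is matched. The first relation now gives $Z^{gh}\ne0$ for all $h\in g\mathcal S$. Hence all elements of $\mathcal S$ are matched, and $|\mathcal S|\ge2$.

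The ratios $Z^{gh}/B^{gh}$, $h\in g\mathcal S$, are nonzero and pairwise opposite, so $|\mathcal S|=2$. The identity $Z^{gh}/B^{gh}=-Z^{gk}/B^{gk}$ shows that this ratio is independent of $u_h$. The same argument at $h$ shows that it is independent of $u_g$. It is therefore constant.

For successive neighbours $g_{i-1},g_i,g_{i+1}$, relation (11) and matching give

$$
Z^{g_ig_{i+1}}/B^{g_ig_{i+1}}=Z^{g_{i-1}g_i}/B^{g_{i-1}g_i}.
$$

The same nonzero constant thus occurs along the whole path through $g$. Since $Z$ is a finite sum, the path closes. The system is then of class B, and the part of $Z$ on this cycle is a multiple of $\rho_\gamma$. ∎

**Lemma 2.** *Let $X_a$ be elements of a complex Lie algebra with $[X_a,X_b]=0$ unless $d_a+d_b=0$. Put $X=\sum u_aX_a$ and $\hat X=\sum d_au_aX_a$. If*

$$
\sum_aF_aX_a+\tfrac12[X,[X,\hat X]]=0, \tag{12}
$$

*then every $X_a$ is zero.*

*Proof.* Let $X^g$ be the part of $X$ that involves $u_g$. The type $(g,g,g)$ in (12) gives $B^{gg}X^g=0$, which settles the case $1\in\mathcal S$. Let $1\notin\mathcal S$. For $h\ne g$, the type $(g,g,h)$ gives

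$$
[[X^g,X^h],X^g]=d_g^{-1}B^{gh}X^g . \tag{13}
$$

Suppose $X^g\ne0$. For $h\in g\mathcal S$, put $\Xi_h=[X^g,X^h]$. By (13), $\Xi_h\neq0$, and hence $d_h=-d_g$. Exchanging $g$ and $h$ in (13) gives $[\Xi_h,X^h]=d_g^{-1}B^{hg}X^h$. The Jacobi identity then yields

$$
0=[\Xi_h,\Xi_h]=d_g^{-1}(B^{gh}+B^{hg})\,\Xi_h .
$$

So every element of $\mathcal S$ is matched. Since class A is excluded, $g\mathcal S$ contains two distinct elements $h,k$.

As $d_h=d_k$, we have $[X^h,X^k]=0$, and therefore $[\Xi_h,X^k]=[\Xi_k,X^h]$. The part of (12) of type $(g,h,k)$ is $d_g([\Xi_h,X^k]+[\Xi_k,X^h])=0$, so both brackets vanish. With (13) this gives

$$
[\Xi_h,\Xi_k]=d_g^{-1}B^{gh}\,\Xi_k,\qquad [\Xi_k,\Xi_h]=d_g^{-1}B^{gk}\,\Xi_h .
$$

Add these identities and commute the sum with $X^g$. By (13), we obtain $2B^{gh}B^{gk}X^g=0$, a contradiction. ∎

**Lemma 3.** *Let $\mu_{ab}$ be numbers that vanish unless $d_a+d_b=0$, and put*

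$$
L_{ab}=\sum_c\big(\mu_{cb}\,\partial_aF_c+\mu_{ac}\,\partial_bF_c\big).
$$

*Suppose that, whenever $a=(g,j)$ and $d_a+d_b=0$, the polynomial $L_{ab}$ has no monomial of type $(g,h)$ with $h\in g\mathcal S$. Then all $\mu_{ab}$ vanish.*

*Proof.* Write $\mu^{gk}=\sum\mu_{ab}u_au_b$, summed over $a=(g,j)$ and $b=(k,j')$. Note that $\mu^{gg}=0$. Fix $g,k$ with $d_g+d_k=0$ and sum $u_au_bL_{ab}$ over the same indices. Euler's identity for homogeneous polynomials gives

$$
-\sum u_au_bL_{ab}=2(W_g+W_k)\mu^{gk}+\sum_{g'}B^{g'g}\mu^{g'k}+\sum_{k'}B^{k'k}\mu^{gk'} .
$$

By hypothesis, the part of type $(g,g,h,k)$ vanishes for each $h\in g\mathcal S$. There are three possibilities.

- If $1\in\mathcal S$, take $h=g$. This part is $3B^{gg}\mu^{gk}$.
- If $1\notin\mathcal S$ and $g\mathcal S$ contains some $h\ne k$, this part is $2B^{gh}\mu^{gk}$.
- If $g\mathcal S=\{k\}$, this part is $2(B^{gk}+B^{kg})\mu^{gk}$. Here $B^{gk}+B^{kg}\neq0$, because class A is excluded.

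In each case $\mu^{gk}=0$. ∎

## V. Gauge reductions of arbitrary Lax pairs

Lemmas 4 and 5 hold for pairs with values in any finite-dimensional complex Lie algebra $\mathfrak g$, with gauge transformations in its group. We use matrix notation.

Let $U$ have order at most $m$. Comparing the highest derivatives in (6) shows that $V$ has order at most $m+1$, and that

$$
\partial_{a,m+1}V=d_a\,\partial_{a,m}U. \tag{14}
$$

**Lemma 4.** *A Lax pair in which $U$ has order zero is gauge equivalent to (9).*

*Proof.* By (14), $V=\sum d_au_{a,1}\partial_aU+Y$ with $Y$ of order zero. Separating (6) by degree in the $u_{a,1}$ gives

$$
(d_a+d_b)\,\partial_a\partial_bU=0,\qquad \partial_aY=d_a\big([U,\partial_aU]-\partial_x\partial_aU\big), \tag{15}
$$

$$
\partial_\tau U-\partial_xY+\sum_aF_a\partial_aU+[U,Y]=0, \tag{16}
$$

where $\partial_x,\partial_\tau$ act on the explicit dependence.

Three nonzero numbers cannot be pairwise opposite. Thus $U$ is a polynomial of degree at most two in the $u_a$, and $Y$ is also polynomial. By (16), their values at $u=0$ form a flat connection, which we remove by a gauge transformation depending only on $x,\tau$. Now $U=X+Z$, with $X=\sum u_aX_a$ and $Z=\frac12\sum Z_{ab}u_au_b$, and $Y$ vanishes at $u=0$.

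The condition $\partial_b\partial_aY=\partial_a\partial_bY$ reads

$$
(d_a+d_b)[\partial_bU,\partial_aU]+(d_a-d_b)\big([U,Z_{ab}]-\partial_xZ_{ab}\big)=0 .
$$

If $d_a+d_b\neq0$, then $Z_{ab}=0$, and we get $[X_a,X_b]=0$. If $d_a+d_b=0$, we get $\partial_xZ_{ab}=0$, and $Z_{ab}$ commutes with every coefficient of $U$. Hence (15) gives

$$
Y=\tfrac12[X,\hat X]-\partial_x\hat X .
$$

Differentiating $[Z,\hat X]=0$ gives $[Z,\partial_x\hat X]=0$. The cubic part of (16) is therefore (12), and Lemma 2, applied at each $(x,\tau)$, gives $X=0$. Then $Y=0$, and (16) splits into $\partial_\tau Z=0$ and $\sum F_a\partial_aZ=0$.

Lemma 1, applied componentwise, gives $Z=\sum\rho_\gamma K_\gamma$. The $K_\gamma$ are constant multiples of coefficients $Z_{ab}$, so they commute. Finally $V=\sum J_\gamma K_\gamma$ by (8). ∎

To treat higher orders, put $\nabla_x=D_x-\mathrm{ad}\,U$ and $\nabla_\tau=D_\tau-\mathrm{ad}\,V$. These operators commute by (6). The characteristic matrices [11]

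$$
C_a=\sum_l(-\nabla_x)^l\,\partial_{a,l}U
$$

satisfy

$$
\nabla_\tau C_a+d_a\nabla_x^2C_a+\sum_c(\partial_aF_c)\,C_c=0. \tag{17}
$$

To see this, adjoin variables $\varphi_a$ obeying the linearization of (4). Linearizing (6) gives $\nabla_\tau U'=\nabla_xV'$, where $U'=\sum\varphi_{a,l}\partial_{a,l}U$ and similarly for $V'$. Work modulo $\nabla_x$ of expressions linear in the $\varphi_{a,l}$. Then $U'\equiv\sum C_a\varphi_a$, and so $\nabla_\tau\sum C_a\varphi_a\equiv0$. Integration by parts turns the last expression into the sum of $\varphi_a$ times the left side of (17). This sum contains no derivatives of $\varphi$, so it must vanish.

We also use two commutation rules, with $\partial_{b,-1}=0$. The second holds when $f$ has order at most $r$ and $l\ge r$:

$$
\begin{aligned}
\partial_{b,l}\nabla_xf&=\nabla_x\partial_{b,l}f+\partial_{b,l-1}f-[\partial_{b,l}U,f],\\
\partial_{b,l}D_\tau f&=D_\tau\partial_{b,l}f+d_b\,\partial_{b,l-2}f+\delta_{lr}\sum_c(\partial_bF_c)\,\partial_{c,r}f .
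\end{aligned}\tag{18}
$$

**Lemma 5.** *Let $U$ have order $m\ge1$. Then at least one of the following holds.*

*(i) The order of $U$ can be lowered by a gauge transformation. It can be chosen in the group of any subalgebra containing the values of all $\partial_{a,m}U$.*

*(ii) For $r=2m$ or $r=2m-1$, the $C_a$ have order at most $r$, and the matrices $T_{ab}=\partial_{b,r}C_a$ are not all zero. They vanish unless $d_a+d_b=0$, and $\nabla_xT_{ab}=0$.*

*Proof.* By (18), $C_a$ has order at most $2m$, and

$$
\partial_{b,2m}C_a=(-1)^m\partial_{b,m}\partial_{a,m}U.
$$

If one of these matrices is nonzero, take $r=2m$. Otherwise $A_a=\partial_{a,m}U$ has order at most $m-1$. The two highest terms of $C_a$ combine into $(-\nabla_x)^{m-1}(\partial_{a,m-1}U-\nabla_xA_a)$, and the others have order at most $2m-2$. Thus $C_a$ has order at most $2m-1$, and

$$
\partial_{b,2m-1}C_a=(-1)^{m-1}\big(\partial_{a,m-1}A_b-\partial_{b,m-1}A_a+[A_b,A_a]\big).
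$$

If one of these is nonzero, take $r=2m-1$. If all vanish, the equations $\partial_{a,m-1}\Gamma=A_a\Gamma$ are compatible. The Frobenius theorem gives a solution of order at most $m-1$ in the stated group. Since $\partial_{a,m}(U\Gamma-D_x\Gamma)=0$, alternative (i) holds.

For either choice of $r$ we have $r\ge m$. Apply $\partial_{b,r+2}$ and $\partial_{b,r+1}$ to (17), using (14) and (18). The results are

$$
(d_a+d_b)T_{ab}=0,\qquad 2d_a\nabla_xT_{ab}+(d_a+d_b)\big(\partial_{b,r-1}C_a-[\partial_{b,r}U,C_a]\big)=0 .
$$

These give (ii). ∎

*Proof of the Theorem.* After Section III, it remains to bring an arbitrary Lax pair to the form (9). We use the following fact:

$(\ast)$ If $D_x\phi=\psi_1\phi+\psi_2$ with $\psi_1,\psi_2$ of order zero, then $\phi$ depends only on $x,\tau$.

Indeed, if $\phi$ depended on $u_{c,l}$ with $l$ maximal, applying $\partial_{c,l+1}$ would give $\partial_{c,l}\phi=0$.

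*Step 1. Every Lax pair is locally gauge equivalent to an upper triangular one.*

By induction on $N$, it suffices to obtain a proper block triangular form when $N\ge2$. The traceless parts of $U,V$ form a Lax pair, and scalar terms do not affect block triangularity. So we may take $\mathfrak g=\mathfrak{sl}_N$. Choose a gauge in which $U$ has least order. If this order is zero, Lemma 4 applies, and the commuting $K_\gamma$ are simultaneously triangularizable.

Otherwise Lemma 5 gives a nonzero traceless solution of $\nabla_xT=0$. Work over the field of meromorphic functions. By $(\ast)$, its $D_x$-constants are the functions of $\tau$. The traceless solutions of $\nabla_xT=0$ form a finite-dimensional space over these constants, and $\nabla_\tau$ preserves this space. In a basis, $\nabla_\tau T=0$ is a linear system of ordinary differential equations in $\tau$. Solving it near a regular point gives a nonzero traceless $T$ with $\nabla_xT=\nabla_\tau T=0$.

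The traces of the powers of $T$ are annihilated by $D_x$ and $D_\tau$, so its eigenvalues are constant. Since $T$ is not scalar, an eigenspace is a proper nonzero subspace. It is invariant under $D_x-U$ and $D_\tau-V$. Taking a basis of it as the first columns of $\Gamma$ gives the block triangular form on a smaller polydisc.

*Step 2. Every Lax pair with values in a solvable Lie algebra $\mathfrak g$ is locally gauge equivalent to (9).*

We use induction on $\dim\mathfrak g$, starting from $\mathfrak g=0$. By Lie's theorem, a nonzero $\mathfrak g$ has a one-dimensional ideal $\mathbb CE$. Apply the induction hypothesis to $\mathfrak g/\mathbb CE$, and lift the gauge transformation locally. This gives

$$
U=\sum\rho_\gamma K_\gamma+fE,\qquad V=\sum J_\gamma K_\gamma+pE,
$$

where $[K_\gamma,E]=\nu_\gamma E$ and $[K_\gamma,K_{\gamma'}]=\kappa_{\gamma\gamma'}E$. Gauge transformations $\exp(\phi E)$ preserve this form. Use them to make the order $m$ of $f$ least. If $m=0$, Lemma 4 finishes the step.

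Suppose $m\geq1$. Then Lemma 5(ii) holds. Modulo $E$ the $C_a$ have order zero, and $r\ge1$, so $T_{ab}=\mu_{ab}E$. The equation $\nabla_xT_{ab}=0$ becomes

$$
D_x\mu_{ab}=\mu_{ab}\sum_\gamma\nu_\gamma\rho_\gamma .
$$

By $(\ast)$, the $\mu_{ab}$ depend only on $x,\tau$. Some $\mu_{ab}$ is nonzero and the $\rho_\gamma$ are linearly independent. Hence all $\nu_\gamma$ vanish, and $\mu_{ab}=\mu_{ab}(\tau)$.

Now $E$ commutes with $U$ and $V$, and (6) reduces to

$$
D_\tau f-D_xp+\theta=0,\qquad \theta=\sum_{\gamma\ne\gamma'}\kappa_{\gamma\gamma'}\rho_\gamma J_{\gamma'} .
$$

Let $f_a=\delta f/\delta u_a$. Then $C_a=\sum(\partial_a\rho_\gamma)K_\gamma+f_aE$, so $f_a$ has order at most $r$ and $\mu_{ab}=\partial_{b,r}f_a$. The integration by parts that gave (17) now gives

$$
D_\tau f_a+d_aD_x^2f_a+\sum_c(\partial_aF_c)f_c+\frac{\delta\theta}{\delta u_a}=0 .
$$

Apply $\partial_{b,r}$, where $d_a+d_b=0$. By (18),

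$$
\frac{d\mu_{ab}}{d\tau}+2d_aD_x(\partial_{b,r-1}f_a)+L_{ab}+\Theta_{ab}=0,\qquad \Theta_{ab}=\partial_{b,r}\frac{\delta\theta}{\delta u_a}, \tag{19}
$$

with $L_{ab}$ as in Lemma 3.

The function $\theta$ is quartic, of order at most one, and linear in the first derivatives. Therefore $\Theta_{ab}=0$ for $r\ge2$, while for $r=1$ it is a quadratic form in the $u_c$. By $(\ast)$ and (19), $\partial_{b,r-1}f_a$ depends only on $x,\tau$. The quadratic part of (19) is then $L_{ab}+\Theta_{ab}=0$.

Each monomial of $\theta$ has two factors from one cycle and two from a different cycle. Hence, for $a=(g,j)$, a monomial of $\Theta_{ab}$ has at most one factor from the cycle through $g$. In particular it is not of type $(g,h)$ with $h\in g\mathcal S$. The same must hold for $L_{ab}$, and Lemma 3, applied at each $\tau$, gives $\mu_{ab}=0$ for all $a,b$. This contradicts Lemma 5(ii).

Upper triangular matrices form a solvable Lie algebra, so Steps 1 and 2 prove the statement on Lax pairs. The case $N=1$ gives the statement on conservation laws. ∎

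## VI. The two-family-parameter systems and the single mixed equation

*Case 1. The $\mathcal Q^{(n)}$ system.* As in [4], we allow any invertible Hermitian matrix $M$ in place of $\mathrm{diag}(\sigma_k)$. With $\epsilon_k=(\epsilon_{x_k},\epsilon_{t_k})$, the potential is

$$
W=2\sum_{k,l}(\mathcal C_{\epsilon_k}q_k)M_{kl}q_l .
$$

Here $\mathcal S=\{\mathcal C_{\epsilon_k}\}$ and $M_s=2\Pi_sM\ne0$, where $\Pi_s$ projects onto the components with $\mathcal C_{\epsilon_k}=s$.

By (7), a matched $s=\mathcal C_\epsilon$ satisfies $\epsilon_x\Pi_sM=\bar\epsilon_xM\Pi_s$. This implies $\Pi_sM(I-\Pi_s)=0$, so $M$ commutes with $\Pi_s$ and $\epsilon_x$ is real. Thus $s$ is matched exactly when $\epsilon=(\pm1,1)$ and $[M,\Pi_s]=0$. The Theorem gives Table I.

**Table I.** System (1) for all unimodular parameters. Conservation laws are counted up to images under $G$.

| Pairs $(\epsilon_{x_k},\epsilon_{t_k})$ | Class | Lax pairs | Conservation laws |
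|---|---|---|---|
| All $(1,1)$, or all $(-1,1)$ | A | AKNS pair exists | infinitely many |
| All $(\pm1,1)$, with both signs present | B | only (9), up to gauge | one |
| Any other choice | C | only gauge-trivial | none |

Of the $4^n$ sign choices, exactly two are integrable. For general $M$ the table is unchanged, except that the second row falls into class C when $M$ couples a local component to a nonlocal one.

In the second row the cycle is $1,\mathcal C,\mathcal P,\mathcal{PC}$, and (8) gives $\rho_H=(1+\mathcal P)(W^{\mathcal C}-W^{\mathcal{PC}})$. The corresponding conserved integral of (1) is

$$
\sum_{k=1}^n\epsilon_{x_k}\sigma_k\int q_k(x,t)\,q_k^*(\epsilon_{x_k}x,t)\,dx .
$$

*Case 2. The system without conjugation.* Reference [4] also introduces a family $\mathbb Q^{(n)}$, with $\mathcal R_{\epsilon_k}$ in place of $\mathcal C_{\epsilon_k}$ and an invertible symmetric matrix. After reversing its time variable, it has the form (4) with $g=1$. By (7), it is integrable exactly when the pairs are all $(1,-1)$ or all $(-1,-1)$. Its mixed members, also stated to be integrable in [4], are not.

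*Case 3. The single mixed equation.* Consider (2) with complex $\sigma_1\sigma_2\neq0$ and $\epsilon\ne(1,1)$. Then $\mathcal S=\{\mathcal C,\mathcal C_\epsilon\}$ has two elements. Hence **Eq. (2) is not Lax integrable for any such parameters.**

By (7), it is of class B exactly when $\sigma_1$ and $\epsilon_x\sigma_2$ are real, $\epsilon_t=\epsilon_x^2$, and $\epsilon_x$ is a root of unity. Otherwise it has no nontrivial conservation law. For real coefficients, class B occurs only at $\epsilon=(-1,1)$, where the conserved integral is

$$
\sigma_1\int|q|^2dx-\sigma_2\int q(x,t)\,q^*(-x,t)\,dx .
$$

If $|\sigma_2|<|\sigma_1|$, the Cauchy–Schwarz inequality then bounds the power of smooth decaying solutions:

$$
\|q(t)\|_2^2\le\frac{|\sigma_1|+|\sigma_2|}{|\sigma_1|-|\sigma_2|}\,\|q(0)\|_2^2 .
$$

**Remark 3.** The integrable mixed equations of Yang [5] and Lou [6] lie outside (3). For example, Lou's potential $(1+\mathcal P)\big[\sigma_1|q|^2+\sigma_2q\,q^*(-x,t)\big]$ contains terms without the factor $q(x,t)$. The Theorem shows that such terms are necessary: a quadratic potential in which every term contains a component of $\mathbf Q(x,t)$ cannot combine two different interactions and remain integrable.

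In conclusion, system (3) is integrable precisely when it has one interaction and that interaction satisfies (7). In every other case we have listed all Lax pairs and conservation laws. The list covers finite matrices that are analytic in $x$, $t$ and finitely many derivatives of the transformed fields. It does not cover Lax pairs of infinite rank or pairs containing integrals of the fields. A problem left open is the analogous classification for quadratic potentials in which both factors may be transformed, which would include the equations of [5] and the potentials of [6].
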